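\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,microtype}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\lcm}{lcm}
\numberwithin{equation}{section}
\title{A short proof of the Mahlburg--Ono conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R09, 11R32; Secondary 33C45.}
\keywords{Jacobi polynomial, Kaneko--Zagier polynomial, Galois group, product formula}
\begin{document}
\begin{abstract}
We give a short proof of Nguyen-Dang's theorem, conjectured by Mahlburg
and Ono, that the Kaneko--Zagier polynomials are irreducible and have
symmetric Galois group. The comparison of resultants is replaced by the
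product formula for one algebraic number attached to one zero. Small
degrees are covered by published results of Cullinan and Hajir; no
further computation is needed, nor is the classification of finite
simple groups. The same method treats Jacobi polynomials with unequal
integral parameters.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

When $\alpha,\beta>-1$ are rational, the Jacobi polynomial
$P_n^{(\alpha,\beta)}$ has rational coefficients and $n$ distinct zeros
in $(-1,1)$. The first arithmetic question about these zeros is whether
they are all conjugate. Our normalization is that of
\cite[Chapter~IV]{Szego}:
\begin{equation}\label{eq:definition}
 P_n^{(\alpha,\beta)}(1-2s)
 =\sum_{j=0}^n\binom{n+\alpha}{n-j}\binom{n+\beta}{j}(-s)^j(1-s)^{n-j}.
\end{equation}

For the Legendre polynomials, where $\alpha=\beta=0$, the question was
raised by Stieltjes and answered by Deng \cite{Deng}, who played the
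real size of the resultant of two factors against its prime
factorization. Nguyen-Dang \cite{ND} carried that method over to other
parameters and also found the Galois groups. We give simpler proofs of
two of the theorems of \cite{ND}.

\subsection{The Kaneko--Zagier families}

Kaneko and Zagier \cite{KZ} lifted the supersingular polynomials to
characteristic zero. Up to trivial factors and an affine substitution,
their lifts are the Jacobi polynomials with $\alpha=\pm1/3$ and
$\beta=\pm1/2$. Our main purpose is to prove the following.

\begin{theorem}[The Mahlburg--Ono conjecture]\label{thm:kz}
Let $n\ge1$ and $\lambda,\mu\in\{-1,1\}$. Then
$P_n^{(\lambda/3,\mu/2)}$ is irreducible over $\Q$, and its Galois group
is $S_n$.
\end{theorem}

The conjecture comes from \cite{MO}. Infinite families of degrees were
treated there and by Cullinan and Hajir \cite{CH}, and the full statement
is \cite[Theorem~1.1]{ND}. The proof of irreducibility in \cite{ND}
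determines the content of the polynomial asymptotically, estimates the
distances between its zeros at $2$ and $3$, bounds a Vandermonde
determinant, and optimizes over the possible factors. This settles
$n\ge250\,000$, and a machine verification bridges the gap down to the
range $n\le8332$ checked in \cite{CH}. The Galois group is then found
with the Brun--Titchmarsh inequality and a theorem of Jones \cite{Jones}
that rests on the classification of finite simple groups.

The proof below has none of these steps. It keeps two of the external
inputs of \cite{ND}: the explicit prime number estimates of \cite{BMOR},
and the finite verifications of \cite{CH}, which we use for $n<8000$.
Everything else that we quote is classical.

\subsection{Integral parameters}

The same lemmas also give \cite[Theorem~1.3]{ND}.

\begin{theorem}\label{thm:integral}
Let $a\ne b$ be nonnegative integers. For all $n$ beyond an effective
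bound depending on $a$ and $b$, the polynomial $P_n^{(a,b)}$ is
irreducible over $\Q$ with Galois group $S_n$.
\end{theorem}

\subsection{The method}

Put $y(s)=P_n^{(\lambda/3,\mu/2)}(1-2s)$. The Newton polygon at a single
prime slightly larger than $6n$ produces an irreducible factor of degree
greater than $19n/20$. It is therefore enough to exclude a zero $t$ of
degree $k\le n/20$ over $\Q$. We do so by applying the product formula to
\[
 \xi=\frac{\bigl(t(1-t)\bigr)^{m-1}}{y'(t)},\qquad
 m=\Bigl\lfloor\frac{n+1-k}2\Bigr\rfloor.
\]
Up to powers of $n$, this number has size at most $4^{-m}$ at the real
places, $4^{-m}$ above $2$, and $3^{-3m/2}$ above $3$. At all other
primes, $5\lcm(1,\dots,2n+1)$ is a denominator for it. Since the least
common multiple is about $\exp(2n)$ and
\[
 \tfrac12\log\bigl(4\cdot4\cdot3^{3/2}\bigr)=2.21\ldots>2,
\]
the ratio $k/n$ cannot be small. The degree enters in only one way: a
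nonzero valuation in $\Q(t)$ is at least $1/k$ in absolute value.

All the $p$-adic bounds, including those at $2$ and $3$, are read off
term by term from three expansions of $1/y'(t)$ in powers of $t$. Their
coefficients are explicit quotients of rising factorials, so there is no
content to compute and no pair of zeros to compare.

Several ingredients are borrowed. Controlling $y'(t)$ by moments, and
shifting the moments by orthogonality, is Deng's idea
\cite[Lemma~3.3]{Deng}. Its Jacobi form, the real bound from quadrature
weights, the counting of valuations one prime power at a time, and the
inertia cycles with their effect on blocks are in
\cite[\S\S2, 4.2 and~5.1]{ND}. Setting a small integral against a least
common multiple is familiar from irrationality proofs such as
\cite{Beukers}. The new points are the use of $\xi$ in place of a
resultant and the estimates for it in Lemma~\ref{lem:good},
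Corollary~\ref{cor:gain} and Lemma~\ref{lem:bad}.

\subsection{Organization}

Section~\ref{sec:zero} contains the estimates valid for all parameters.
Section~\ref{sec:kz} bounds the degree of a Kaneko--Zagier zero from
below, and Section~\ref{sec:galois} finishes the proof of
Theorem~\ref{thm:kz}. Section~\ref{sec:integral}, which is not needed for
that theorem, proves Theorem~\ref{thm:integral}.

\section{Common estimates at a zero}\label{sec:zero}

Fix $n\ge1$ and rational $\alpha,\beta>-1$. Put $\gamma=\alpha+\beta+2$,
$\sigma(s)=s(1-s)$, and $(z)_j=z(z+1)\cdots(z+j-1)$. The hypergeometric
form \cite[(4.21.2)]{Szego} of the Jacobi polynomial is
\begin{equation}\label{eq:coefficients}
 y(s)=P_n^{(\alpha,\beta)}(1-2s)=\sum_{i=0}^ny_is^i,\qquad
 y_i=(-1)^i\binom ni\frac{(\alpha+1)_n\,(\gamma+n-1)_i}{n!\,(\alpha+1)_i}.
\end{equation}
Let $t$ be a zero of $y$, and put
\[
 k=[\Q(t):\Q],\qquad \rho=\frac1{\sigma(t)y'(t)}.
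\]
All conjugates of $t$ lie in $(0,1)$. Given a prime $p$, we write $v$ for
an arbitrary extension to $\Q(t)$ of the valuation $v_p$, so that
$v(p)=1$. The ramification index is at most $k$, and hence
\begin{equation}\label{eq:discrete}
 v(z)>0\quad\Longrightarrow\quad v(z^k)\ge1\qquad(z\in\Q(t)).
\end{equation}

We use the product formula as follows. Let $\xi\in\Q(t)$ be nonzero.
Suppose that its conjugates have absolute value at most $B_\infty$, and
that $p^{-v(\xi)}\le B_p$ for every $v$ above $p$, where $B_p=1$ for
almost all $p$. Taking the norm to $\Q$ shows that
\begin{equation}\label{eq:product}
 B_\infty\prod_pB_p\ge1.
\end{equation}

\subsection{Three expansions}

Let $I$ be the integral for the probability measure on $(0,1)$ with
density proportional to $s^\alpha(1-s)^\beta$. Then
$I(s^j)=(\alpha+1)_j/(\gamma)_j$, and $I(fy)=0$ whenever $\deg f<n$.
With $g(s)=y(s)/(s-t)$, the Gaussian quadrature weight at $t$ is
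$\omega=I(g)/y'(t)$. The $n$ weights are positive with sum $1$, and they
are given by the classical formula
\begin{equation}\label{eq:christoffel}
 \omega=\frac{C}{\sigma(t)y'(t)^2},\qquad
 C=\frac{(\alpha+1)_n(\beta+1)_n}{n!\,(\gamma)_{n-1}};
\end{equation}
see \cite[\S3.4 and (15.3.1)]{Szego}. Thus
$\sigma(t)\rho^2=\omega/C\le1/C$. Since $0<\sigma(t)\le1/4$, every real
embedding satisfies
\begin{equation}\label{eq:real}
 |\sigma(t)^m\rho|\le2C^{-1/2}\,4^{-m}\qquad(m\ge1).
\end{equation}

For $0\le i\le n$ and $0\le j<2n$, define
\begin{equation}\label{eq:c}
 c_{i,j}=\frac{y_i\,I(s^j)}{C}
 =(-1)^i\binom ni
 \frac{(\gamma)_{n+i-1}\,(\alpha+1)_j}
      {(\gamma)_j\,(\alpha+1)_i\,(\beta+1)_n}.
\end{equation}

\begin{lemma}\label{lem:expansions}
We have
\begin{align}
 \rho&=\sum_{0\le j<i\le n}c_{i,j}\,t^{i-j-1},\label{eq:A}\\
 t^n\rho&=\sum_{0\le j<i\le n}c_{i,n+j}\,t^{i-j-1},\label{eq:B}\\
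 t^{n+1}\rho&=-\sum_{0\le i\le j<n}c_{i,n+j}\,t^{i-j}.\label{eq:C}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{eq:christoffel} says that $\rho=I(g)/C$. The polynomial
$(s^n-t^n)g$ is $y$ times a polynomial of degree $n-1$, so orthogonality
gives $t^n\rho=I(s^ng)/C$. As $y(t)=0$, the coefficient of $s^j$ in $g$
can be written in two ways:
\[
 \sum_{i>j}y_it^{i-j-1}=-\sum_{i\le j}y_it^{i-j-1}.
\]
The first expression gives \eqref{eq:A} and \eqref{eq:B}, and the second
gives \eqref{eq:C}.
\end{proof}

\subsection{Primes not dividing the denominators}

Suppose that $\alpha,\beta\in\Z_p$. Let $e_p$ be the largest valuation of
a factor of $(\beta+1)_n$. Let $E_p\ge e_p$ be the largest valuation of a
factor of $(\alpha+1)_n$, $(\beta+1)_n$ or $(\gamma)_{2n-1}$. Here the
factors of $(z)_j$ are $z,z+1,\dots,z+j-1$.

\begin{lemma}\label{lem:good}
For every $v$ above $p$:
\begin{enumerate}
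\item if $v(t)\ge0$, then $v(\rho)\ge-E_p$;
\item if $v(t)=0$, then $v(\rho)\ge-e_p$;
\item if $v(t)<0$, then $v(t^{n+1}\rho)\ge-E_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the last fraction in \eqref{eq:c}. For $q=p,p^2,\dots$, let
$N(q)$ be the number of factors of its numerator lying in $q\Z_p$, minus
the corresponding number for its denominator. Then
$v_p(c_{i,j})\ge\sum_qN(q)$. If $a,b\in\{0,\dots,q-1\}$ are the residues
of $\alpha,\beta$ modulo $q$, then
\[
 N(q)=\left(\Bigl\lfloor\frac{a+i+b+n}q\Bigr\rfloor
 -\Bigl\lfloor\frac{a+i}q\Bigr\rfloor
 -\Bigl\lfloor\frac{b+n}q\Bigr\rfloor\right)
 -\left(\Bigl\lfloor\frac{a+j+b+1}q\Bigr\rfloor
 -\Bigl\lfloor\frac{a+j}q\Bigr\rfloor\right).
\]
The first bracket is nonnegative, and the second is at most $1$ because
$b+1\le q$. So $N(q)\ge-1$. For $q>p^{E_p}$ the denominator contributes
nothing, and $N(q)\ge0$. Hence $v_p(c_{i,j})\ge-E_p$, and (1) and (3)
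follow from \eqref{eq:A} and \eqref{eq:C}.

The coefficients $c_{i,n+j}$ in \eqref{eq:B} have $i\le n+j\le n+i-1$.
Thus $(\alpha+1)_i$ cancels against factors of $(\alpha+1)_{n+j}$, and
$(\gamma)_{n+j}$ cancels against factors of $(\gamma)_{n+i-1}$. Only
$(\beta+1)_n$ remains in the denominator, so $N(q)\ge0$ already for
$q>p^{e_p}$. This proves (2).
\end{proof}

The weaker exponent $E_p$ is needed only when $t$ reduces to $0$ or
$\infty$. If $k$ is small, a polynomial multiplier wins back one power of
$p$ there.

\begin{corollary}\label{cor:gain}
Let $R\in\sigma^k\Z[s]$ have degree at most $n+1-k$. Then
\[
 v\bigl(R(t)\rho\bigr)\ge
 \begin{cases}
 -e_p&\text{if }v(t)=v(1-t)=0,\\
 1-E_p&\text{otherwise.}
 \end{cases}
\]
\end{corollary}

\begin{proof}
The first case follows from Lemma~\ref{lem:good}(2). If $v(t)>0$ or
$v(1-t)>0$, then $v(R(t))\ge v(\sigma(t)^k)\ge1$ by \eqref{eq:discrete},
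and we use (1). If $v(t)<0$, then $v(R(t)/t^{n+1})\ge v(t^{-k})\ge1$, and
we use (3).
\end{proof}

\section{The Kaneko--Zagier families}\label{sec:kz}

Now take $\alpha=\lambda/3$ and $\beta=\mu/2$. At the two primes in the
denominators, the expansions \eqref{eq:A} and \eqref{eq:C} again cover
the inside and the outside of a disc. Its radius is now less than $1$,
and this makes $\sigma(t)^m\rho$ small.

\subsection{The primes 2 and 3}

\begin{lemma}\label{lem:bad}
Let $p\in\{2,3\}$, put $r=p^{-p/(p-1)}$, and write $|z|=p^{-v(z)}$. If
$0\le2m\le n+1$, then
\[
 |\sigma(t)^m\rho|\le12n\,r^m.
\]
\end{lemma}

\begin{proof}
The reflection $s\mapsto1-s$ interchanges $\alpha$ and $\beta$, and it
changes $\sigma(t)^m\rho$ at most by a sign. Applying it when $p=3$, we
may assume in both cases that $\alpha\in\Z_p$ and $|\beta|=|\gamma|=p$.
Then \eqref{eq:c} gives
\[
 |c_{i,j}|\le p^{i-j-1}\,\bigl|(\alpha+1)_j/(\alpha+1)_i\bigr|.
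\]
For $0\le l<2n$, Legendre's formula expresses $(p-1)v_p(l!)$ as $l$ minus
the sum of its base-$p$ digits. There are at most $1+\log_p(2n)$ digits,
so
\[
 p^{-l/(p-1)}\le|l!|\le2np\cdot p^{-l/(p-1)}.
\]

We claim that
\begin{equation}\label{eq:c-bad}
 |c_{i,j}|\le12n\,r^{j+1-i}.
\end{equation}
If $l=j-i\ge0$, then $(\alpha+i+1)_l$ is divisible by $l!$ in $\Z_p$.
Hence $|c_{i,j}|\le p^{-l-1}|l!|\le2nr^l$, which suffices because
$r>1/6$. If $l=i-j-1\ge0$, we use
\[
 \frac{l!}{(\alpha+j+1)_{l+1}}
 =\sum_{h=0}^l\binom lh\frac{(-1)^h}{\alpha+j+1+h}.
\]
The numbers $\alpha+1,\dots,\alpha+n$ have numerators at most $3n+1$, so
the sum has absolute value at most $3n+1$. Hence
$|c_{i,j}|\le(3n+1)p^l/|l!|\le(3n+1)r^{-l}$, and the claim follows.

If $|t|\le r$, then $|\sigma(t)|\le r$, while \eqref{eq:A} and
\eqref{eq:c-bad} give $|\rho|\le12n$. If $|t|>r$, then
$|1-t|\le|t|/r$, so that $|\sigma(t)|\le r(|t|/r)^2$, while \eqref{eq:C}
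and \eqref{eq:c-bad} give $|\rho|\le12n(r/|t|)^{n+1}$. In both cases the
lemma follows.
\end{proof}

\subsection{The degree of a zero}

\begin{proposition}\label{prop:degree}
If $n\ge8000$, every zero of $P_n^{(\lambda/3,\mu/2)}$ has degree greater
than $n/20$ over $\Q$.
\end{proposition}

\begin{proof}
Suppose that $k\le n/20$. Put
\[
 m=\Bigl\lfloor\frac{n+1-k}2\Bigr\rfloor\ge\frac{19n}{40},\qquad
 \xi=\sigma(t)^m\rho\ne0,\qquad L=\lcm(1,\dots,2n+1).
\]

For $p\ge5$ we have $p^{e_p}\le2n+1$ and $p^{E_p}\le12n+5<6(2n+1)$. Thus
$e_p\le v_p(L)$, and $E_p-1\le v_p(L)$ for $p\ge7$, while
$E_5-2\le v_5(L)$. By Corollary~\ref{cor:gain} with $R=\sigma^m$, the
number $5L\xi$ is integral above every $p\ge5$.

At the real places, the crude bounds $(\alpha+1)_n\ge\frac23(n-1)!$,
$(\beta+1)_n\ge\frac12(n-1)!$ and $(\gamma)_{n-1}\le\frac12(n+1)!$ give
$C\ge n^{-4}$. So $|\xi|\le2n^24^{-m}$ by \eqref{eq:real}. With
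Lemma~\ref{lem:bad} at $2$ and $3$, the product formula
\eqref{eq:product} becomes
\[
 1\le2n^24^{-m}\cdot12n\,4^{-m}\cdot12n\,3^{-3m/2}\cdot5L,
 \qquad\text{that is,}\qquad
 (48\sqrt3)^m\le1440\,n^4L.
\]
By \cite[Corollary~1.7]{BMOR}, Chebyshev's function satisfies
$|\psi(X)-X|<0.19X/\log X$ for $X\ge10^3$. Therefore
$\log L=\psi(2n+1)<1.03(2n+1)$. Since $\log(48\sqrt3)>4.42$, we obtain
\[
 2.09\,n<2.06\,n+9+4\log n,
\]
which is false for $n\ge8000$.
\end{proof}

\section{Galois groups}\label{sec:galois}

Let $G\le S_n$ be the Galois group of $y$ over $\Q$. By a $d$-cycle we
mean a permutation with one cycle of length $d$ that fixes all other
points. Primes between $6n$ and $12n$ put such cycles in $G$. A very long
one, together with Proposition~\ref{prop:degree}, gives transitivity.
Those longer than $n/2$ give primitivity, and one shorter than $n/2$
gives the symmetric group.

\subsection{Inertia cycles and permutation groups}

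The next two lemmas are from \cite[\S5.1]{ND}; we include their proofs.
In the first, $\alpha,\beta>-1$ are arbitrary rational numbers.

\begin{lemma}\label{lem:cycle}
Let $p>n$ be a prime such that $\alpha,\beta\in\Z_p$ and
$(\alpha+1)_n(\beta+1)_n$ is a $p$-adic unit. Then $y\in\Z_p[s]$ has
squarefree reduction modulo $p$. If moreover
$v_p(2n+\alpha+\beta+1-d)=1$ for some $1\le d\le n$, then $G$ contains a
$d$-cycle.
\end{lemma}

\begin{proof}
By \eqref{eq:definition}, $y$ is $p$-integral and $y(0)$, $y(1)$ are
units. Reduce the differential equation
\[
 \sigma y''+(\alpha+1-\gamma s)y'+n(n+\gamma-1)y=0
\]
modulo $p$. At a zero of multiplicity $h$ with $2\le h\le n<p$, the first
term would vanish to order exactly $h-2$ and the others to higher order.
So the reduction is squarefree.

Under the second hypothesis, the factor of $(\gamma+n-1)_n$ in position
$n+1-d$ has valuation $1$, and the others are units because $p>n$. By
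\eqref{eq:coefficients}, $v_p(y_i)$ is $0$ for $i\le n-d$ and $1$ for
$i>n-d$. Hence $n-d$ zeros are units and $d$ zeros have valuation $-1/d$.
An inertia group at $p$ fixes each of the former, since their reductions
are distinct. It is transitive on the latter, since an element of
valuation $-1/d$ has degree at least $d$ over an unramified extension of
$\Q_p$. Its order divides $n!$ and is thus prime to $p$, so it is cyclic.
A generator is a $d$-cycle.
\end{proof}

\begin{lemma}\label{lem:blocks}
If a transitive subgroup of $S_n$ has blocks of size $b\le n/2$ and
contains a $d$-cycle with $d>n/2$, then $b$ divides $d$.
\end{lemma}

\begin{proof}
The cycle stabilizes any block in which it has a fixed point. Such a
block is too small to contain the support of the cycle, and so is
disjoint from it. The support is therefore a union of blocks.
\end{proof}

We also need two classical theorems of Jordan. The first is from
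\cite{Jordan}; see \cite[Theorem~13.8]{Wielandt}, and \cite[\S3]{Jones}
for its history. The second \cite[Theorem~13.9]{Wielandt} is used only in
Section~\ref{sec:integral}.

\begin{theorem}[Jordan]\label{thm:jordan}
Let a primitive subgroup of $S_n$ contain a $d$-cycle with $1<d<n$. Then
it is $(n-d+1)$-transitive. If $d$ is prime and $d\le n-3$, it contains
$A_n$.
\end{theorem}

\subsection{Primes in progressions}

Let $q\in\{6,12\}$, let $c$ be prime to $q$, and let $\theta(X;q,c)$ be
the sum of $\log p$ over the primes $p\le X$ with $p\equiv c\pmod q$. By
\cite[Theorem~1.9 and Corollary~1.7]{BMOR}, the error
$|\theta(X;q,c)-X/\varphi(q)|$ is at most $2.072\sqrt X$ for
$1\le X\le10^{13}$, and less than $0.024X/\log X$ for $X\ge10^6$. It is
thus less than $X/100$ for $X\ge48\,000$, and
\begin{equation}\label{eq:theta}
 \theta(Y;q,c)-\theta(X;q,c)>\frac{Y-X}{\varphi(q)}-\frac{X+Y}{100}
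 \qquad(48\,000\le X<Y).
\end{equation}
In particular, for $X\ge48\,000$, the interval $(X,1.045X]$ contains a
prime in each reduced class modulo $6$, and $(X,1.1X]$ contains one in
each reduced class modulo $12$.

\subsection{Large degrees}

\begin{proof}[Proof of Theorem~\ref{thm:kz} for $n\ge8000$]
Put $x=6n+6+2\lambda+3\mu$. This integer is prime to $6$, and
$6n<x\le6n+11$. Lemma~\ref{lem:cycle} shows that
\begin{equation}\label{eq:cycles}
 x+6u\text{ prime},\quad 0\le u<n
 \quad\Longrightarrow\quad
 G\text{ contains an }(n-u)\text{-cycle}.
\end{equation}
By choosing the class of the prime modulo $12$ we can prescribe the
parity of $u$, and hence of the length of the cycle.

\smallskip\noindent\emph{Transitivity.}
A prime $x+6u$ in $(x,1.045x]$ has $u<n/20$. By \eqref{eq:cycles}, some
orbit of $G$ omits fewer than $n/20$ zeros. By
Proposition~\ref{prop:degree}, every orbit has more than $n/20$ elements.
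So there is only one orbit, and $y$ is irreducible.

\smallskip\noindent\emph{Primitivity.}
Suppose that $G$ has blocks of size $b$ with $1<b\le n/2$, and let $b_0$
be a prime factor of $b$. A prime in $(x,1.1x]$ gives a cycle of odd
length greater than $n/2$, so $b_0\ge3$ by Lemma~\ref{lem:blocks}.

Let $\Pi$ be the product of the primes $x+6u$ in $(x,9n]$. By
\eqref{eq:theta},
\[
 \log\Pi>\frac{3n-11}2-\frac{15n+11}{100}>1.3\,n.
\]
Each of these primes has $u<n/2$. Thus $b_0$ divides both $n-u$ and $n$,
and so it divides $u$. Consequently $\Pi$ divides
\[
 \prod_{j=1}^w(x+6b_0j)\le(10n)^w,\qquad
 w=\Bigl\lfloor\frac n{2b_0}\Bigr\rfloor,\quad1\le w\le\frac n6.
\]
We now use a device of Erd\H{o}s \cite{Erdos}. A product of $w$
consecutive terms of a progression with difference $6b_0$ is divisible by
the part of $w!$ prime to $6b_0$. That part is prime to $\Pi$. It is at
least $w!/6^w$, because $v_p(w!)\le w/(p-1)$ and
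$2\cdot3^{1/2}\cdot b_0^{1/(b_0-1)}\le6$. Hence
\[
 \log\Pi\le\log\frac{(60n)^w}{w!}
 \le w\Bigl(1+\log\frac{60n}w\Bigr)
 \le\frac n6(1+\log360)<1.2\,n,
\]
where the third expression is increasing in $w$ for $w\le60n$. This
contradiction shows that $G$ is primitive.

\smallskip\noindent\emph{The symmetric group.}
A prime in $(10n,11n]$ gives a $d$-cycle with $d$ even and $n/6<d<n/2$.
By Theorem~\ref{thm:jordan}, $G$ is $d$-transitive, so it contains every
$d$-cycle. These are odd permutations and generate a normal subgroup of
$S_n$. Therefore $G=S_n$.
\end{proof}

\subsection{The finite range}

Cullinan and Hajir index the four families by the integers
$\ell=12n+6+2\lambda+3\mu$, and write
$K_\ell(X)=3^nn!\,P_n^{(\lambda/3,\mu/2)}(4X+1)$. We use their two
computer-assisted results in the form quoted in
\cite[\S5.4 and Appendix~B.2]{ND}. For $\ell\ge13$ prime to $6$:
\begin{enumerate}
\item $K_\ell$ is irreducible over $\Q$ if $\ell\le10^5$
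\cite[Remark~4.6]{CH};
\item if $\ell\le10^9$ and $K_\ell$ is irreducible, its Galois group is
$S_n$ \cite[Theorem~1.8]{CH}.
\end{enumerate}
For $1\le n<8000$ we have $13\le\ell<96\,000$, so both apply. This
completes the proof of Theorem~\ref{thm:kz}.\qed

\section{Integral parameters}\label{sec:integral}

For integral parameters nothing is gained at $2$ and $3$, and we must
instead remove the primes between $n/2$ and $n$ from the denominator. The
central value, the congruence and the $p$-cycle below are those of
\cite[\S\S3.1 and~5.6]{ND}. Corollary~\ref{cor:gain} takes the place of
the resultant estimates used there.

By reflection we may assume that $\alpha=a>\beta=b\ge0$. Write $f_n$ for
$y$ to display the degree. Throughout, $n$ is large in terms of $a$ and
$b$. Each threshold comes from the prime number theorem or from the
coefficients of a fixed polynomial, so each is effective.

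\subsection{Central values and reduction}

By \eqref{eq:definition}, $f_n(s)$ is the coefficient of $z^n$ in
\[
 F_n=(1+(1-s)z)^{n+a}(1-sz)^{n+b}.
\]
Write $n=2h+\delta$ with $\delta\in\{0,1\}$. Then $2^nf_n(1/2)$ is the
coefficient of $z^n$ in $(1+z)^{a-b}(1-z^2)^{n+b}$, so that
\begin{equation}\label{eq:center}
 2^nf_n(1/2)=(-1)^h\binom{2h}h
 \sum_{i\ge0}(-1)^i\binom{a-b}{\delta+2i}
 \frac{(2h+1)_{b+\delta}\,(h-i+1)_i}{(h+1)_{b+\delta+i}}.
\end{equation}
The sum is a rational function $A_\delta(h)/D_\delta(h)$, with fixed
$A_\delta,D_\delta\in\Z[X]$. Its value at $h=0$ is
$\binom{a-b}\delta\ne0$. In particular, $f_n(1/2)\ne0$ for large $n$.

Let $p$ be a prime with $(n+a+b)/2<p\le n$, and put $j=n-p$. Modulo $p$
we have $F_n\equiv(1+(1-s)^pz^p)(1-s^pz^p)F_j$. Since $n<2p$ and $F_j$
has degree $2j+a+b<n$ in $z$, it follows that
\begin{equation}\label{eq:reduction}
 f_n\equiv(1-2s)^pf_j\pmod p.
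\end{equation}
As $j+a+b<p$, the reduction of $f_j$ is squarefree by
Lemma~\ref{lem:cycle}.

\subsection{Irreducibility and the Galois group}

\begin{proof}[Proof of Theorem~\ref{thm:integral}]
There is a prime $p$ with $0<p-(n+a+b)\le n/20$, and
Lemma~\ref{lem:cycle} then gives a cycle of length greater than $19n/20$.
If $f_n$ is reducible, it therefore has a zero $t$ of degree $k\le n/20$.
Put
\[
 m=\Bigl\lfloor\frac{n+1}2\Bigr\rfloor-k\ge0.45\,n,\qquad
 \xi=(1-2t)^k\sigma(t)^m\rho\ne0.
\]
Corollary~\ref{cor:gain} applies with $R=(1-2s)^k\sigma^m$. Here
$p^{E_p}\le2n+a+b$, so $E_p\le1$ for $p>\sqrt{2n+a+b}$.

If $p>n+b$, then $e_p=0$, and $\xi$ is integral above $p$. It is also
integral if $(n+a+b)/2<p\le n$. Indeed, by Corollary~\ref{cor:gain} we
may assume that $t$ and $1-t$ are units. If $v(1-2t)>0$, we use
\eqref{eq:discrete} and $v(\rho)\ge-1$. Otherwise $t$ reduces to a simple
zero by \eqref{eq:reduction}, and $\rho$ is a unit. At the remaining
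primes $v(\xi)\ge-E_p$, and the sum of $E_p\log p$ over them is at most
$n/2+o(n)$. Finally, $C$ is a fixed rational function of $n$, and
$|1-2t|<1$ at the real places. Thus \eqref{eq:real} and
\eqref{eq:product} give $m\log4\le n/2+o(n)$. This is false for large
$n$, since $0.45\log4>0.6$. Hence $f_n$ is irreducible.

Next choose a prime $p\in(3n/4,7n/8)$ at which both
\[
 (A_\delta D_\delta)(h)\quad\text{and}\quad
 (A_{1-\delta}D_{1-\delta})(h+\delta-\tfrac12)
\]
are units. These are nonzero rational numbers of height $n^{O(1)}$, so
only $O(1)$ primes in the interval are excluded. We have
$j=n-p=2h'+1-\delta$ with $h'\equiv h+\delta-\frac12\pmod p$. Since
$2h'<p$ and $h<p\le2h$, formula \eqref{eq:center} gives
\[
 v_p(f_j(1/2))=0,\qquad v_p(f_n(1/2))=1.
\]
The leading coefficient $\pm\binom{2j+a+b}j$ of $f_j$ is a unit, and by
\eqref{eq:reduction} so is that of $f_n$. Hensel's lemma gives $f_n=UW$
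over $\Z_p$, where $U\equiv(s-\frac12)^p$ is monic and Eisenstein in
$s-\frac12$. So $p$ divides $|G|$, and $G$ contains a $p$-cycle because
$n<2p$. By Lemma~\ref{lem:blocks} the group is primitive, and by
Theorem~\ref{thm:jordan} it contains $A_n$.

At a zero of $W$ the derivative $f_n'$ is a unit. At a zero of $U$ its
valuation is at least $1$, because $U'\equiv0\pmod p$, and at most $1$ by
Lemma~\ref{lem:good}(2). The discriminant of $f_n$ thus has the odd
valuation $p$. It is not a square, so $G=S_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BMOR}
M.~A. Bennett, G.~Martin, K.~O'Bryant and A.~Rechnitzer,
\emph{Explicit bounds for primes in arithmetic progressions},
Illinois J. Math. \textbf{62} (2018), 427--532.

\bibitem{Beukers}
F.~Beukers, \emph{A note on the irrationality of $\zeta(2)$ and
$\zeta(3)$}, Bull. London Math. Soc. \textbf{11} (1979), 268--272.

\bibitem{CH}
J.~Cullinan and F.~Hajir, \emph{Algebraic properties of Kaneko--Zagier
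lifts of supersingular polynomials}, Proc. Amer. Math. Soc.
\textbf{145} (2017), 2291--2304.

\bibitem{Deng}
Z.~Deng, \emph{A proof of the irreducibility conjecture for Legendre
polynomials}, arXiv:2609.22336 (2026).

\bibitem{Erdos}
P.~Erd\H{o}s, \emph{\"Uber die Primzahlen gewisser arithmetischer
Reihen}, Math. Z. \textbf{39} (1935), 473--491.

\bibitem{Jones}
G.~A. Jones, \emph{Primitive permutation groups containing a cycle},
Bull. Aust. Math. Soc. \textbf{89} (2014), 159--165; arXiv:1209.5169.

\bibitem{Jordan}
C.~Jordan, \emph{Th\'eor\`emes sur les groupes primitifs},
J. Math. Pures Appl. (2) \textbf{16} (1871), 383--408.

\bibitem{KZ}
M.~Kaneko and D.~Zagier, \emph{Supersingular $j$-invariants,
hypergeometric series, and Atkin's orthogonal polynomials},
Computational perspectives on number theory, AMS/IP Stud. Adv. Math.
\textbf{7}, Amer. Math. Soc., 1998, 97--126.

\bibitem{MO}
K.~Mahlburg and K.~Ono, \emph{Arithmetic of certain hypergeometric
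modular forms}, Acta Arith. \textbf{113} (2004), 39--55.

\bibitem{ND}
K.-H. Nguyen-Dang, \emph{Arithmetic of Jacobi polynomials},
arXiv:2611.35364 (2026).

\bibitem{Szego}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., Amer. Math. Soc.
Colloq. Publ. \textbf{23}, 1975.

\bibitem{Wielandt}
H.~Wielandt, \emph{Finite permutation groups}, Academic Press, New York,
1964.

\end{thebibliography}
\end{document}
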